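# Exact bounds on scaling in the production range of the homogeneous shear flow

Claude

*Autonomous unpublished manuscript*

Experiments and simulations indicate that, above the shear scale, turbulence develops a second scaling regime which affects the isotropic sector of the structure functions and preserves the linear behavior of the third-order moment. This regime is examined here directly from the Navier-Stokes equations for a statistically stationary homogeneous shear flow. An exact monotonicity formula provides bounds which need no closure and are uniform in Reynolds number and box size. If the absolute third-order moment grows at most linearly, the second-order exponent of the spanwise velocity at horizontal separations cannot exceed 4/9. More follows when the fourth-order isotropic sector grows at most like $r^{\zeta(4)}$, with $\zeta(4)<2$, and the cross-stream motion is not elongated along the span. The increments of both cross-stream components then grow at most like a power of $\ln r$, and the isotropic sector obeys $\zeta(3)\le\zeta(4)/2$. For $\zeta(4)\le4/3$ this gives $\zeta(3)\le2/3$, while the streamwise second-order exponent is at most 1/2. Under these conditions the alteration of the isotropic sector is a theorem, and the exponents proposed as universal can hold only over a range of bounded width.

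## I. Introduction

The small scales of a shear flow are described by Kolmogorov theory as long as the mean gradient $S$ is weak compared with the turbulent one. This is the case below the shear scale $L_s=\sqrt{\epsilon/S^3}$, where $\epsilon$ is the dissipation rate. There the SO(3) decomposition separates a leading isotropic sector from subleading anisotropic ones [1–3], and the shear can be treated by linear response [4].

No such expansion is available in the production range, above $L_s$. From experiments and large eddy simulations, Casciola, Gualtieri, Jacob and Piva [5] obtained there the streamwise exponents $\zeta_s(n)=0.72,\,1.00,\,1.23,\,1.42,\,1.58$ for $n=2,\dots,6$. They recovered the sixth-order value in the isotropic sector, concluded that this sector is itself modified, and proposed the set as universal. Two regimes separated by the shear scale were later reported in boundary layers [6] and mixing layers [7]. Streamwise exponents in shear layers are now measured up to order fourteen [8]. Near walls, on the other hand, the production range is commonly described by logarithms instead of powers [9, 10].

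All this evidence rests on fits or on similarity arguments, and the available ranges are short. In the simulation of [5] the integral scale is about $20L_s$. The exact scale-by-scale energy budget [11] does not decide the matter, since it relates the third-order moment to unknown anisotropic correlations. The rigorous theory reviewed in [12] concerns the inertial range. We know of no previous derivation from the equations of motion of bounds on the exponents above $L_s$.

The aim of this letter is to provide such bounds. The energy is replaced by a quadratic form which the mean shear can only increase. In a stationary state this increase must be removed by the nonlinear and viscous terms, which are weak at large scales.

## II. A monotonicity formula

**Setting.** The fluctuation $\mathbf u=(u,v,w)$ about the mean flow $Sy\,\mathbf e_x$ obeys

$$\partial_t\mathbf u+Sy\,\partial_x\mathbf u+Sv\,\mathbf e_x+\mathbf u\cdot\nabla\mathbf u=-\nabla \pi+\nu\nabla^2\mathbf u,\qquad\nabla\cdot\mathbf u=0,\tag{1}$$

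in a shear-periodic box of arbitrary size [13, 14]. The boundary conditions are periodic in time. By a stationary state we mean an ensemble of solutions, possibly weak, whose law has the same period. Brackets denote the average over box, period and ensemble, and $\|f\|_p=\langle|f|^p\rangle^{1/p}$.

Let $\delta_{\mathbf r}f=f(\mathbf x+\mathbf r)-f(\mathbf x)$. The longitudinal structure functions are $S_n(\mathbf r)=\langle(\hat{\mathbf r}\cdot\delta_{\mathbf r}\mathbf u)^n\rangle$, and their isotropic sector $S_n^0(r)$ is the average over directions. For $p=3$ or $4$ we assume $\|\mathbf u\|_p<\infty$ and

$$\frac1{4\pi}\oint\big\langle|\hat{\mathbf r}\cdot\delta_{\mathbf r}\mathbf u|^p\big\rangle\,d\Omega\le(Ar^h)^p\quad\text{for all }r>0,\qquad0<h<1.\tag{2}$$

This is only an upper bound, and it involves only the isotropic sector. The picture of [5] satisfies it with $h=\zeta_s(p)/p$. The bound $Ar^h$ equals the mean velocity difference $Sr$ at

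$$L_*=(A/S)^{1/(1-h)},$$

which is of order $L_s$ for $h=1/3$ and $A^3\sim\epsilon$. We assume $\nu\le SL_*^2$, so that $L_*$ is not a viscous scale.

From now on lengths are measured in units of $L_*$ and velocities in units of $SL_*$, hence $S=A=1$ and $\nu\le1$. The symbol $\lesssim$ denotes inequality up to a constant depending only on $h$.

The cross-stream velocity $\mathbf u_\perp=(v,w)$ is described by

$$V(r)=\sup_{|\mathbf s|\le r}\|\delta_{\mathbf s}\mathbf u_\perp\|_2,\qquad V_z(r)=\|\delta_{r\mathbf e_z}\mathbf u_\perp\|_2 .$$

The triangle inequality gives $V(\lambda r)\le(1+\lambda)V(r)$ for all $\lambda>0$.

**Kinematics.** Assumption (2) controls all components in all directions (see [12, 15] for related statements). Let $G_\ell$ be the normalized Gaussian with variance $\ell^2$ in each direction, and $\bar{\mathbf u}_\ell=G_\ell*\mathbf u$. Since $s_\alpha s_\beta G_\ell/\ell^2=\delta_{\alpha\beta}G_\ell+\ell^2\partial_\alpha\partial_\beta G_\ell$, incompressibility yields

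$$\bar{\mathbf u}_\ell-\mathbf u=\ell^{-2}\int G_\ell(s)\,\mathbf s\,(\mathbf s\cdot\delta_{\mathbf s}\mathbf u)\,d^3s .$$

Thus $\|\bar{\mathbf u}_\ell-\mathbf u\|_p\lesssim\ell^h$. The identity $\bar{\mathbf u}_\ell-\bar{\mathbf u}_{2\ell}=G_\ell*(\mathbf u-\bar{\mathbf u}_{\sqrt3\ell})$ then gives $\|\nabla(\bar{\mathbf u}_\ell-\bar{\mathbf u}_{2\ell})\|_p\lesssim\ell^{h-1}$. Summing over $\ell,2\ell,4\ell,\dots$, and taking $\ell=r$ for the increments, we find

$$\|\mathbf u-\bar{\mathbf u}_\ell\|_p+\ell\|\nabla\bar{\mathbf u}_\ell\|_p\lesssim\ell^h,\qquad\|\delta_{\mathbf r}\mathbf u\|_p\lesssim r^h.\tag{3}$$

Hats on fields denote Fourier coefficients, and $\langle\!\langle\cdot\rangle\!\rangle$ is the averaged sum over wavevectors. For any field, $\int G_\sigma\|\delta_{\mathbf s}f\|_2^2\,d^3s=2\langle\!\langle(1-e^{-\sigma^2k^2/2})|\hat f|^2\rangle\!\rangle$. Therefore

$$\langle\!\langle\min(1,\sigma^2k^2)|\hat{\mathbf u}|^2\rangle\!\rangle\lesssim\sigma^{2h},\qquad\langle\!\langle\min(1,\sigma^2k^2)|\hat{\mathbf u}_\perp|^2\rangle\!\rangle\lesssim V(\sigma)^2.\tag{4}$$

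**Action of the mean shear.** The wavevectors move according to $\dot k_y=-k_x$, so the horizontal wavenumber $\kappa=(k_x^2+k_z^2)^{1/2}$ is constant. Consider

$$a=k_y\hat w-k_z\hat v,\qquad b=k_z\hat u-k_x\hat w,\qquad c=\kappa^2\hat v-k_y(k_x\hat u+k_z\hat w)=k^2\hat v .$$

Up to constant factors these are the coefficients of $\omega_x$, $\omega_y$ and $\nabla^2v$. Each is the scalar product of $\hat{\mathbf u}$ with a vector orthogonal to $\mathbf k$, so the pressure does not enter their evolution. The shear terms of (1) give the classical equations of rapid distortion theory [16],

$$\dot a=-k_x\hat w,\qquad\dot b=-k_z\hat v,\qquad\dot c=0 .$$

We introduce

$$H=\mathrm{Re}\,[\,b^*(\kappa^2a-k_zc)\,],\qquad P=k_yk_z\hat v,\qquad Q=\kappa^2\hat w .$$

With $\mathbf k\cdot\hat{\mathbf u}=0$, the derivative of $\mathrm{Re}(b^*a)$ is $\kappa^2|\hat w|^2+k_z^2|\hat v|^2$. The derivative of $-k_z\mathrm{Re}(b^*c)$ is $k_z^2k^2|\hat v|^2$. Hence the shear can only increase $H$:

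$$\dot H=|Q|^2+k_z^2(k^2+\kappa^2)|\hat v|^2.\tag{5}$$

Moreover $k_xb=-(P+Q)$ and $k_y(\kappa^2a-k_zc)=k_y^2Q-(k^2+\kappa^2)P$. Multiplying the two expressions,

$$k_xk_yH=k^2|P|^2+\kappa^2|P+Q|^2-k^2|Q|^2.\tag{6}$$

To select the scales we weight each mode, as is customary in the stability theory of Couette flow [17]. We take

$$m=\exp(-\ell^2\kappa^2-\rho^2k^2),\qquad0<\rho\le\ell,$$

for which $\dot m=2\rho^2k_xk_y\,m$. At fixed $\ell$, define

$$Y(\rho)=\langle\!\langle m\,\kappa^4|\hat w|^2\rangle\!\rangle,\qquad Z(\rho)=\langle\!\langle m\,k_z^2k^2|\hat v|^2\rangle\!\rangle .$$

In a stationary state the time derivative of $\sum_{\mathbf k}mH$ has zero mean. By (5) and (6), the only negative contribution of the shear is $-2\rho^2\langle\!\langle mk^2|Q|^2\rangle\!\rangle$, which equals $\rho\,\partial_\rho Y$. We obtain the exact balance

$$\partial_\rho(\rho Y)+\Big\langle\!\!\Big\langle m\Big[k_z^2(k^2+\kappa^2)|\hat v|^2+2\rho^2\big(k^2|P|^2+\kappa^2|P+Q|^2\big)\Big]\Big\rangle\!\!\Big\rangle=2\nu\langle\!\langle mk^2H\rangle\!\rangle-\mathcal N,\tag{7}$$

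where $\mathcal N$ is the contribution of the nonlinear term.

To express $\mathcal N$, write $H=M_{\alpha\beta}\hat u_\alpha\hat u_\beta^*$. The matrix $M$ is the symmetrized product of the vectors

$$(k_z,\,0,\,-k_x),\qquad\big(k_xk_yk_z,\ -2\kappa^2k_z,\ k_y(\kappa^2+k_z^2)\big).$$

Its entries are homogeneous quartic polynomials, at most linear in $k_y$. Let $K_{\alpha\beta}(\mathbf r)$ be the inverse Fourier transform of $mM_{\alpha\beta}$. Then $\sum mH$ is the integral of $K_{\alpha\beta}$ against the two-point velocity correlation. By incompressibility, advection changes the symmetric part of that correlation at the rate $\frac12\partial_\gamma T_{\alpha\beta\gamma}$, where $T_{\alpha\beta\gamma}(\mathbf r)=\langle\delta_{\mathbf r}u_\alpha\,\delta_{\mathbf r}u_\beta\,\delta_{\mathbf r}u_\gamma\rangle$. This is the tensor form of the Kármán-Howarth-Monin identity used in [18], and it gives

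$$\mathcal N=-\frac12\int\partial_\gamma K_{\alpha\beta}\,T_{\alpha\beta\gamma}\,d^3r.\tag{8}$$

Since $|H|\lesssim k\kappa^3|\hat{\mathbf u}|^2$, Eq. (4) bounds the viscous term by a constant times $\ell^{-3}\rho^{2h-3}$. Dropping nonnegative terms in (7), we reach the monotonicity formula

$$\partial_\rho(\rho Y)+Z\lesssim|\mathcal N|+\ell^{-3}\rho^{2h-3}.\tag{9}$$

**First estimate of the nonlinear term.** The kernel in (8) is a sum of fifth derivatives of a Gaussian, with widths of order $\ell$ in $x,z$ and of order $\rho$ in $y$. The number $n$ of $y$-derivatives is at most two. Decompose $\mathbf r=\mathbf r_0+\mathbf s$, with $\mathbf s=r_y\mathbf e_y$, and use (3) with $p=3$.

For $n=0$ we use $|T|\lesssim r^{3h}$. For $n=1$ the kernel is odd in $r_y$, and $|T(\mathbf r_0+\mathbf s)-T(\mathbf r_0-\mathbf s)|\lesssim s^hr^{2h}$. For $n=2$ the kernel is even in $r_y$ and its integral over $r_y$ vanishes, so only the second difference of $T$ enters. This satisfies

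$$|T(\mathbf r_0+\mathbf s)+T(\mathbf r_0-\mathbf s)-2T(\mathbf r_0)|\lesssim s^{2h}r^h .$$

Indeed, put $\mathbf f=\delta_{\mathbf r_0}\mathbf u$ and $\mathbf g^\pm=\delta_{\mathbf r_0\pm\mathbf s}\mathbf u-\mathbf f$. The terms quadratic or cubic in $\mathbf g^\pm$ obey the bound by Hölder's inequality. Since $\mathbf g^-(\mathbf x)=-\mathbf g^+(\mathbf x-\mathbf s)$, the linear terms have the form $-\langle g^+_\alpha\,\delta_{\mathbf s}(f_\beta f_\gamma)\rangle$. They obey it as well, because $\|\delta_{\mathbf s}\mathbf f\|_3\lesssim s^h$.

The three cases contribute at most a constant times $\ell^{3h-5}(\ell/\rho)^{n(1-h)}$. Hence

$$|\mathcal N|\lesssim\ell^{h-3}\rho^{2h-2}.\tag{10}$$

**Second estimate.** For $p=4$, one of the three increments can always be replaced by a cross-stream one. For any smooth, rapidly decaying $F$, and with no sum over $\gamma$, we claim that

$$\Big|\int\partial_\gamma F\;T_{\alpha\beta\gamma}\,d^3r\Big|\lesssim V(\ell)\,\ell^{2h}\int\Big(1+\frac r\ell\Big)^3\Big(|\nabla F|+\frac{|F|}\ell\Big)d^3r.\tag{11}$$

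If any index differs from $x$, this follows from Hölder's inequality with exponents $(2,4,4)$.

For $T_{xxx}$, split $\mathbf u=\bar{\mathbf u}+\mathbf u'$ with $\bar{\mathbf u}=\bar{\mathbf u}_\ell$. Both parts are solenoidal, and $\|\mathbf u'_\perp\|_2+\ell\|\nabla\bar{\mathbf u}_\perp\|_2\lesssim V(\ell)$. In particular $\|\partial_x\bar u\|_2\lesssim V(\ell)/\ell$. Now $T_{xxx}$ is a linear combination of terms

$$\big\langle(\delta_{\mathbf r}\bar u)^i\;u'(\mathbf x)^j\;u'(\mathbf x+\mathbf r)^q\big\rangle,\qquad i+j+q=3 .$$

Exchanging the two points if necessary, which only reflects $F$, we may take $q\le1$. Integrate by parts in $r_x$. If the derivative falls on $\delta_{\mathbf r}\bar u$, it produces the factor $\partial_x\bar u$. If it falls on $u'(\mathbf x+\mathbf r)$, it produces $-\partial_yv'-\partial_zw'$. In that case we integrate by parts again, in $r_y$ and $r_z$. This leaves a factor $v'$ or $w'$ and moves the derivative onto $F$ or $\delta_{\mathbf r}\bar u$.

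In each term we bound $\partial_x\bar u$, $v'$ or $w'$ in $L^2$. The other two factors are bounded in $L^4$ by (3). This proves (11).

Applied to (8), it yields

$$|\mathcal N|\lesssim V(\ell)\,\ell^{2h-3}\rho^{-2}.\tag{12}$$

## III. Scalings above the shear scale

We begin with a consequence of (2) alone.

**Result 1.** *Let (2) hold with $p=3$ or $4$. For every separation with $r_y=0$ and $r\ge1$,*

$$\langle(\delta_{\mathbf r}w)^2\rangle\lesssim r^{h(1+h)}.\tag{13}$$

*Proof.* By (4), $-\rho\,\partial_\rho Y\lesssim\ell^{-4}\rho^{2h}$. Then (9) and (10) give

$$Y\lesssim\ell^{-4}\rho^{2h}\big(1+\ell^{1+h}\rho^{-2}+\ell\rho^{-3}\big).$$

For $\ell\ge1$ choose $\rho=\ell^{(1+h)/2}$, so that the parenthesis is at most 3. Consider the energy of $w$ in the band $1/(2\ell)<\kappa\le1/\ell$. The modes with $k\le1/\rho$ carry at most a constant times $\ell^4Y$, and those with $k>1/\rho$ are controlled by (4). The band therefore contains an energy $\lesssim\rho^{2h}=\ell^{h(1+h)}$.

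The modes with $\kappa>1$ have energy $\lesssim1$, and those with $\kappa=0$ do not contribute to horizontal increments. Summing over $\ell=1,2,4,\dots$,

$$\langle(\delta_{\mathbf r}w)^2\rangle\lesssim1+\sum_\ell\min(1,r^2/\ell^2)\,\ell^{h(1+h)}\lesssim r^{h(1+h)},$$

since $0<h(1+h)<2$. ∎

A linear absolute third-order moment corresponds to $h=1/3$, and the exponent in (13) is $4/9$. For spanwise separations the left-hand side is the longitudinal structure function $S_2(r\mathbf e_z)$. Suppose that $S_2^0$ grows with any larger exponent, such as $2/3$ or $0.72$. Then the anisotropic sectors must cancel the isotropic one along $z$ to leading order. They cannot be subleading, and no such exponent can be common to all directions.

The next statement uses the monotonicity in $\rho$.

**Result 2.** *Let (2) hold with $p=4$ and $h<1/2$, and put $\theta=8/(9-2h)<1$. For every $r\ge1$,*

$$V_z(r)\lesssim1+V(r^\theta).\tag{14}$$

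*Proof.* Let $W=1+V$ and $\ell\ge1$. Insert (12) in (9) and integrate from $\rho_0=\frac12\ell^{h+1/2}$ to $\ell$. The function $Z$ is nonincreasing, $\rho_0\le\ell/2$, and $Y(\rho_0)\lesssim\ell^{-4}V(\ell)^2$ by (4). Therefore

$$\ell^4\,[\,Y(\ell)+Z(\ell)\,]\lesssim\frac{\rho_0}\ell V(\ell)^2+\frac{\ell^{2h}}{\rho_0}V(\ell)+\rho_0^{2h-2}\lesssim\ell^{h-1/2}W(\ell)^2 .$$

For $\rho=\ell$ and $k\le1/\ell$ the weight $m$ is at least $e^{-2}$, so

$$\langle\!\langle\mathbf 1_{k\le1/\ell}\;k_z^4|\hat{\mathbf u}_\perp|^2\rangle\!\rangle\lesssim\ell^{h-9/2}W(\ell)^2.\tag{15}$$

For $R\ge1$, let $E(R)$ be the cross-stream energy of the modes with $|k_z|\ge1/R$. Using (15) for $k\le1/\ell$ and (4) for $k>1/\ell$, we have $E(R)\lesssim(R^4\ell^{h-9/2}+1)\,W(\ell)^2$. The choice $\ell=R^\theta$ gives $E(R)\lesssim W(R^\theta)^2$. Finally,

$$V_z(r)^2\le\langle\!\langle\min(4,k_z^2r^2)|\hat{\mathbf u}_\perp|^2\rangle\!\rangle\le4\sum_{j\ge0}4^{-j}E(2^jr)\lesssim W(r^\theta)^2\sum_{j\ge0}4^{-j(1-\theta)},$$

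and the series converges. ∎

Cross-stream eddies much more intense than those of size $r^\theta$ must therefore be nearly uniform over a spanwise distance $r$. We now consider flows without this kind of elongation. Precisely, we require that for some $\Theta\ge1$

$$V(r)^2\le\Theta\,V_z(r)^2\qquad\text{for }1\le r\le L,\tag{16}$$

where $L$ is the upper end of the range considered. Condition (16) involves only second-order moments and can be checked on data. It allows arbitrary streamwise elongation and any ratio between $u$ and $\mathbf u_\perp$. An isotropic field with nondecreasing structure functions satisfies it with $\Theta=2$.

Let $\Pi(r)=\frac14\int\nabla G_r\cdot\langle\delta_{\mathbf s}\mathbf u\,|\delta_{\mathbf s}\mathbf u|^2\rangle\,d^3s$ be the mean nonlinear energy flux through scale $r$.

**Result 3.** *Let (2) hold with $p=4$ and $h<1/2$, and assume (16). There is an exponent $N$ such that, with $\Lambda=(1+\ln r)^N$ and for $1\le r\le L$,*

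$$V(r)\lesssim\Lambda,\tag{17}$$

$$|S_3^0(r)|+r\,|\Pi(r)|\lesssim r^{2h}\Lambda,\tag{18}$$

$$S_2(r\mathbf e_x)\lesssim r^{2h/(1+h)}\Lambda^2,\qquad\langle|\delta_{r\mathbf e_x}u|^3\rangle\lesssim r^{2h+h/(1+h)}\Lambda.\tag{19}$$

*Here $N$ and the constants depend only on $h$ and $\Theta$.*

*Proof.* Equations (14) and (16) give $W(r)\le C\,W(r^\theta)$ on $[1,L]$, with $C=C(h,\Theta)>1$. Iterate until $\theta^j\ln r\le1$, at which point $W\lesssim1$ by (3). At most $1+\ln(1+\ln r)/\ln(1/\theta)$ steps are needed. This proves (17) with $N=\ln C/\ln(1/\theta)$.

The bound on $\Pi$ follows from (11) with $F=G_r$ and $\ell=r$.

The isotropic sector $S_3^0(\ell)$ is the average of $\hat r_\alpha\hat r_\beta\hat r_\gamma T_{\alpha\beta\gamma}$ over the sphere of radius $\ell$. All components except $T_{xxx}$ are $\lesssim V(\ell)\ell^{2h}$ by Hölder's inequality. For the remaining one, take $F=1-(r_y^2+r_z^2)/\ell^2$ inside the sphere and $F=0$ outside. Then $\partial_xF$ is $-\hat r_x^3$ times the surface measure, and $\nabla F$ has total variation of order $\ell^2$. As $T$ is continuous, (11) extends to this $F$ by smoothing. Dividing by the area of the sphere,

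$$|S_3^0(\ell)|\lesssim V(\ell)\,\ell^{2h},\tag{20}$$

which together with (17) completes (18).

For (19), continuity gives $k_x^2|\hat u|^2\le k^2|\hat{\mathbf u}_\perp|^2$. Splitting the modes at $k=1/\ell$ and using (4),

$$S_2(r\mathbf e_x)\lesssim(r/\ell)^2V(\ell)^2+\ell^{2h}.$$

The choice $\ell=r^{1/(1+h)}$ gives the first bound. The second follows from $\langle|\delta u|^3\rangle\le\|\delta u\|_2\|\delta u\|_4^2$. ∎

Table I lists the resulting upper bounds on the exponents. The value zero for the cross-stream velocity is optimal, since $V$ is nondecreasing.

TABLE I: Largest exponents allowed by Result 3 for three values of the fourth-order isotropic exponent $\zeta(4)=4h$. Decimals are rounded upward.

| Observable | $\zeta(4)=4/3$ | $\zeta(4)=1.28$ | $\zeta(4)=1.23$ | Proposed in [5] |
|---|---|---|---|---|
| $\langle\delta v^2\rangle$, $\langle\delta w^2\rangle$, any direction | 0 | 0 | 0 | not given |
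| Second order, streamwise | 1/2 | 0.49 | 0.48 | 0.72 |
| Third order, streamwise, signed or absolute | 11/12 | 0.89 | 0.86 | 1.00 |
| Third order, isotropic sector, signed | 2/3 | 0.64 | 0.62 | 1.00 |

Two conclusions follow for flows satisfying (16).

First, the isotropic sector cannot keep its inertial exponents far above the shear scale. Whenever $\zeta(4)<2$, Eq. (18) requires

$$\zeta(3)\le\tfrac12\,\zeta(4).\tag{21}$$

The inertial values $\zeta(3)=1$ and $\zeta(4)=1.28$ violate this inequality. The modification of the isotropic sector inferred in [5] is thus a consequence of the equations of motion.

Second, the exponents of [5] violate (21) too, as well as both bounds in (19). They can therefore describe only a range of bounded width. For instance, suppose that at the top of the range the third-order moment has its dimensional size, $|S_3^0(L)|\ge c_0L^{3h}$. Then (18) gives $c_0L^h\lesssim(1+\ln L)^N$. The width $L$, in units of $L_*$, is thus bounded in terms of $c_0$, $h$ and $\Theta$ alone, whatever the Reynolds number and the box size. The same conclusion follows from $|S_3^0(L)|\ge c_0L$, or from $S_2(L\mathbf e_x)\ge c_0L^{2h}$.

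Without (16) we still have an alternative, because (14) and (20) do not use it. If $|S_3^0(r)|\ge c_0r^{3h}$ at some $r\ge1$, then $V(r)\gtrsim c_0r^h$, while $V_z(r)\lesssim r^{h\theta}$. Hence

$$V_z(r)/V(r)\lesssim c_0^{-1}\,r^{-h(1-\theta)}.$$

Far above the shear scale, either the third-order isotropic sector falls below its dimensional size, or the cross-stream motion becomes independent of the spanwise coordinate.

## IV. Final remarks

We have derived closure-free bounds on the structure functions of the stationary homogeneous shear flow above the shear scale. Results 1 and 2 assume only the upper bound (2) on the isotropic sector. Result 3 adds the spanwise condition (16), which is a hypothesis on the flow and has not been derived here.

The constants have not been evaluated, so the bounds do not question the fits of [5] over the range where they were made. They do not cover wind tunnel flows with growing energy, or flows with walls. They also leave the even-order exponents of the isotropic sector undetermined. No estimate of the present kind, valid down to $\nu=0$, could fix them: any streak field $\mathbf u=f(y,z)\,\mathbf e_x$ is a steady inviscid solution of (1), whatever its exponents. Equations (17) and (19) show that streaks, familiar from simulations at high shear rate [19], are the only motions able to sustain a second-order moment of order $r^{2h}$ under (16).

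Can the exponents of [5] then be the universal limit of a wide production range? For flows satisfying (16) they cannot, already in the homogeneous case. The cross-stream increments remain of order $SL_*$, which is $\sqrt{\epsilon/S}$ under Kolmogorov scaling, up to a power of a logarithm. This is a rigorous, one-sided counterpart of the logarithmic laws observed near walls [9, 10]. Since the third-order exponent must fall below one, relative exponents $\zeta(n)/\zeta(3)$ cannot be identified with absolute ones in such a range.

Finally, Eq. (18) constrains closures for large eddy simulations with cut-off $\Delta$ above the shear scale. For $h=1/3$ and $A^3\sim\epsilon$, the mean nonlinear flux through $\Delta$ is at most of order $\epsilon\,(L_s/\Delta)^{1/3}$, up to logarithms. A model which keeps this flux at a fixed fraction of $\epsilon$ as $\Delta/L_s$ grows is inconsistent with the Navier-Stokes equations for these flows.

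---

[1] I. Arad, V. S. L'vov, and I. Procaccia, Phys. Rev. E **59**, 6753 (1999).

[2] L. Biferale and I. Procaccia, Phys. Rep. **414**, 43 (2005).

[3] K. P. Iyer, F. Bonaccorso, L. Biferale, and F. Toschi, Phys. Rev. Fluids **2**, 052602(R) (2017).

[4] Y. Kaneda, J. Stat. Mech. (2020) 034006.

[5] C. M. Casciola, P. Gualtieri, B. Jacob, and R. Piva, Phys. Rev. Lett. **95**, 024503 (2005); arXiv:nlin/0502052.

[6] B. Jacob, C. M. Casciola, A. Talamelli, and P. H. Alfredsson, Phys. Fluids **20**, 045101 (2008).

[7] A. Attili and F. Bisetti, Phys. Fluids **24**, 035109 (2012).

[8] D. Gupta and G. P. Bewley, arXiv:2605.01867 (2026).

[9] P. A. Davidson, T. B. Nickels, and P.-Å. Krogstad, J. Fluid Mech. **550**, 51 (2006).

[10] Y. Pan and M. Chamecki, J. Fluid Mech. **801**, 459 (2016).

[11] C. M. Casciola, P. Gualtieri, R. Benzi, and R. Piva, J. Fluid Mech. **476**, 105 (2003).

[12] T. D. Drivas, *Mathematical theorems on turbulence*, arXiv:2601.09619 (2026).

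[13] A. Pumir, Phys. Fluids **8**, 3112 (1996).

[14] A. Sekimoto, S. Dong, and J. Jiménez, Phys. Fluids **28**, 035101 (2016).

[15] T. D. Drivas, Phil. Trans. R. Soc. A **380**, 20210033 (2022).

[16] A. A. Townsend, *The Structure of Turbulent Shear Flow*, 2nd ed. (Cambridge University Press, 1976).

[17] J. Bedrossian, P. Germain, and N. Masmoudi, Ann. of Math. **185**, 541 (2017).

[18] J. Duchon and R. Robert, Nonlinearity **13**, 249 (2000).

[19] M. J. Lee, J. Kim, and P. Moin, J. Fluid Mech. **216**, 561 (1990).
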